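\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Stationary Measures of Mean Zero Exclusion Processes with Long Jumps.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An old problem of Liggett asks whether all stationary measures of a mean zero exclusion
process on $\Z^d$, $d\ge2$, are mixtures of homogeneous product measures. We prove this in every
dimension for processes with long jumps, including all mean zero kernels comparable to
$|z|^{-d-\alpha}$ with $1<\alpha<2$. The asymmetry need not be small, and the only hypothesis is
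a lower bound on the kernel along one sequence of scales. The theorem also covers kernels with
infinite mean. The proof couples the process with an exclusion process in which particles are
born in a randomly placed cube.
\end{abstract}

\section{Introduction.}

Let $p$ be a probability distribution on $\Z^d\setminus\{0\}$. In the exclusion process with
kernel $p$, a particle at $x$ tries to move to $x+z$ at rate $p(z)$, and does so if that site is
empty. This is the Feller process on $\{0,1\}^{\Z^d}$ with generator
$$\Omega f(\eta)=\sum_{x,z}p(z)\,\eta_x(1-\eta_{x+z})\,[f(\eta^{x,x+z})-f(\eta)],$$
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. We write $\I$ for the set
of stationary probability measures and $\I_e$ for its extreme points. The set of shift invariant
probability measures is $\mathcal S$, and $\nu_\rho$ is the product measure of density $\rho$.
Throughout, $|z|=\max_i|z_i|$.

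\begin{example}
Let $0<\alpha<2$, and suppose that for some constants $c,C>0$
\begin{equation}\label{power}
c\,|z|^{-d-\alpha}\le p(z)\le C\,|z|^{-d-\alpha}\qquad\text{for all }z\ne0 .
\end{equation}
The jumps have infinite variance, and their first moment is finite exactly when $\alpha>1$.
Hydrodynamic limits for asymmetric systems with power law jumps were obtained in \cite{SS}.
\end{example}

We recall what is classical about $\I$ when $p$ is irreducible. The first assertion below is due
to Liggett (\cite{L76}, or Theorem 3.9 in Chapter VIII of \cite{L85}). For the second see Saada
\cite{Sa} and Sethuraman \cite{Se}.

\begin{thm*}
Every measure in $\I\cap\mathcal S$ is a mixture of the measures $\nu_\rho$. Moreover,
$\nu_\rho\in\I_e$ for all $0\le\rho\le1$.
\end{thm*}

Stationary measures that are not shift invariant are harder to rule out. The symmetric case of
the next theorem is due to Liggett \cite{L73} and Spitzer \cite{Sp}, and the one dimensional case
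to Liggett \cite{L76}.

\begin{thm*}
If $p$ is symmetric, or if $d=1$ and $p$ has mean zero, then
$\I_e=\{\nu_\rho:0\le\rho\le1\}$.
\end{thm*}

A process with a drift may have other extremal stationary measures, see \cite{BLM} and
\cite{BL}. Whether mean zero excludes them when $d\ge2$ is a long-standing question (see
Problem 5 on page 416 of \cite{L85}, and Section 10 of Bramson and Liggett \cite{BL}). Neither
classical proof applies. The first uses self-duality, which requires symmetry. The second uses
that an interval has a boundary of bounded size. The closest work in higher dimensions is
\cite{BL}, which finds all stationary product measures and studies stationary measures that are
homogeneous along a hyperplane.

We answer the question for processes with long jumps, with no assumption on the stationary
measure. In particular, \emph{if $p$ has mean zero and satisfies (\ref{power}) with
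$1<\alpha<2$, then $\I_e=\{\nu_\rho:0\le\rho\le1\}$ in every dimension.} The general result is
Theorem \ref{main}. It applies to all mean zero kernels that decrease with $|z|$ up to a constant
factor, unless the truncated second moment or the tail of the first moment is slowly varying
(Theorem \ref{examples}). We do not settle the question for every kernel: our hypothesis forces
infinite variance, and it fails, for instance, for kernels supported on the axes.

The idea is to take the largest $a$ and the smallest $b$ with $\nu_a\le\mu\le\nu_b$, and to
improve one of these bounds if $a<b$. A large cube contains either many more particles than
$\nu_a$ would put there, or many more holes than $\nu_b$ would. Long jumps carry this surplus to
every site near the origin. Using one long jump to reduce an oscillation is familiar from the
regularity theory of nonlocal equations (Bass and Levin \cite{BaL}, Silvestre \cite{Si}). For a
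particle system the difficulty is that entropy estimates control only averages over large cubes,
while we need the distribution near one fixed site. We construct a coupling in which the surplus
pays for births at a constant rate in a randomly shifted cube. The comparison process is then
almost shift invariant, and averages suffice.

\subsection{The basic coupling.}

Attach independent Poisson clocks of rate $p(z)$ to the pairs $(x,z)$. When a clock rings, a
particle at $x$ moves to $x+z$ if it can. Running several configurations with the same clocks is
the \emph{basic coupling}. It preserves the coordinatewise order. For probability measures,
$\mu\le\mu'$ means that there is a coupling with $\eta\le\eta'$. This relation is preserved by the
evolution and by weak limits (see Chapters II and VIII of \cite{L85}). We also use that the holes
form an exclusion process with kernel $p(-z)$.

\section{Exclusion processes with long jumps.}

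From now on $d\ge2$. For an integer $R\ge1$ let $B_R=\{x\in\Z^d:|x|\le R\}$ and
$$h(R)=\sum_z p(z)\log\Big(1+\frac{|z|^2}{R^2}\Big)+\frac1R\Big|\sum_{|z|\le R}z\,p(z)\Big| .$$
This is a variant of Pruitt's function \cite{P}, which measures the rate at which a single
particle leaves a cube of radius $R$. We assume that there are a constant $c_0>0$, an infinite set
$\mathcal R$ of positive integers, and points $w_R\in\Z^d$, such that
\begin{equation}\label{H}
\min\{p(z),p(-z)\}\ge c_0\,h(R)R^{-d}
\quad\text{for all }R\in\mathcal R\text{ and }0\ne z\in w_R+B_{4R}.
\end{equation}
Then $h$ is finite and $p$ is irreducible. Put $V(R)=\sum_{|z|\le R}|z|^2p(z)$, and note that
$V(R)\le 2R^2h(R)$. The cube in (\ref{H}) has at least $R^d$ points outside $B_R$, so
$\sum_{|z|>R}|z|^2p(z)\ge c_0V(R)/2$ for $R\in\mathcal R$. Hence the variance is infinite, and
\begin{equation}\label{large}
R^dh(R)\ge R^2h(R)\to\infty .
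\end{equation}

\begin{thm}\label{main}
If (\ref{H}) holds, then $\I_e=\{\nu_\rho:0\le\rho\le1\}$. Consequently the stationary measures
are exactly the exchangeable ones.
\end{thm}

We deduce this from the following coupling statement, which is proved in Sections
\ref{entropy} and \ref{coupling}.

\begin{thm}\label{gain}
Assume (\ref{H}). Let $0\le a<1$ and $\delta>0$, and let $\mu\in\I$ satisfy $\mu\ge\nu_a$.
Suppose that for infinitely many $R\in\mathcal R$
\begin{equation}\label{surplus}
\mu\Big\{\eta:\sum_{x\in w_R+B_R}\eta_x\ge(a+2\delta)|B_R|\Big\}\ge\frac12 .
\end{equation}
Then there are $\gamma\in(0,1-a)$, random configurations $\eta,\xi$ and a random variable
$J\in\{0,1\}$ such that
\begin{itemize}
\item[(a)] $\eta$ has law $\mu$;
\item[(b)] $P(J=1)\ge1/3$, and $\xi\le\eta$ whenever $J=1$;
\item[(c)] the law $\lambda$ of $\xi$ is shift invariant, $\lambda\le\nu_{a+\gamma}$, and
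$\lambda$ has density at least $a+\frac78\gamma$.
\end{itemize}
\end{thm}

\noindent{\it Proof of Theorem \ref{main}:}
Let $\mu\in\I_e$. Let $a$ be the largest number with $\nu_a\le\mu$, and $b$ the smallest with
$\mu\le\nu_b$. If $a=b$, then $\mu=\nu_a$. Suppose that $a<b$. For every $R$, the density of
particles in $w_R+B_R$ is at least $(a+b)/2$ with probability at least $1/2$, or else it is at
most $(a+b)/2$ with probability at least $1/2$. Exchanging particles and holes preserves
(\ref{H}), so we may assume that the first alternative holds for infinitely many
$R\in\mathcal R$. Theorem \ref{gain} then applies with $\delta=(b-a)/4$.

Let $(\eta,\xi)$ evolve by the basic coupling, keep $J$ fixed, and take a weak limit point of the
time averages of the law of the triple. Properties (a), (b) and (c) are preserved. So we may
assume that the law of $(\eta,\xi,J)$ is stationary. Then $\lambda\in\I\cap\mathcal S$, and hence
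$\lambda=\int\nu_\rho\,\pi(d\rho)$, where $\pi$ is the law of the spatial density $\rho(\xi)$ of
$\xi$. By (c), the variable $a+\gamma-\rho(\xi)$ is nonnegative and has mean at most $\gamma/8$.
Markov's inequality shows that the event
$$A=\{J=1,\ \rho(\xi)\ge a+\gamma/2\}$$
has probability at least $1/3-1/4>0$.

Each $\nu_\rho$ is stationary, so $\rho(\xi)$ is almost surely conserved by the evolution. Thus
the law of the triple conditioned on $A$ is stationary too. Its $\eta$ marginal is a stationary
measure bounded by $12\mu$, and it equals $\mu$ because $\mu$ is extremal. Its $\xi$ marginal is
$g\lambda$, where $g$ is bounded and vanishes on $\{\rho(\xi)<a+\gamma/2\}$. The restriction of
$g\lambda$ to any event defined by $\rho(\xi)$ is stationary. Testing against $\Omega f$ for a
countable basis of cylinder functions $f$, we see that $g\nu_\rho$ is stationary for $\pi$-almost
every $\rho$. Since $\nu_\rho\in\I_e$, it is then a multiple of $\nu_\rho$. So $g\lambda$ is a
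mixture of measures $\nu_\rho$ with $\rho\ge a+\gamma/2$. As $\xi\le\eta$ on $A$, we obtain
$\mu\ge\nu_{a+\gamma/2}$, contrary to the choice of $a$.

This identifies $\I_e$. The last assertion follows from the theorems of Krein--Milman and
de Finetti. $\square$

\subsection{Kernels satisfying the condition.}

Let $M(R)=\sum_{|z|>R}|z|\,p(z)$.

\begin{thm}\label{examples}
Condition (\ref{H}) holds in each of the following cases.
\begin{itemize}
\item[(a)] The kernel satisfies (\ref{power}). If $\alpha>1$ it has mean zero, and if $\alpha=1$
the sums $\sum_{|z|\le R}zp(z)$ are bounded.
\item[(b)] The kernel has a finite first moment and mean zero, $p(z)\le Cp(z')$ whenever
$0<|z'|\le|z|$, and neither $V$ nor $M$ is slowly varying.
\end{itemize}
\end{thm}

\noindent{\it Proof:}
We take $w_R=0$. In case (a), summing over shells gives $h(R)\le CR^{-\alpha}$. When $\alpha>1$
this uses $\sum_{|z|\le R}zp(z)=-\sum_{|z|>R}zp(z)$.

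In case (b) put
$$v_k=4^{-k}V(2^k),\qquad m_k=2^{-k}M(2^k),\qquad q_k=\sum_{2^k<|z|\le2^{k+1}}p(z).$$
Then $v_{k+1}=v_k/4+O(q_k)$ and $m_{k+1}=m_k/2+O(q_k)$. Suppose that $q_k=o(v_k+m_k)$. The ratios
$t_k=m_k/(v_k+m_k)$ then satisfy $t_{k+1}=2t_k/(1+t_k)+o(1)$. Since $2t/(1+t)>t$ for $0<t<1$,
either $t_k\to0$ or $t_k\to1$. In the first case $V(2^{k+1})/V(2^k)\to1$, and in the second
$M(2^{k+1})/M(2^k)\to1$. Both functions are monotone, so one of them is slowly varying, which we
have excluded.

Therefore $q_k\ge c(v_k+m_k)$ for some $c>0$ and infinitely many $k$. For such $k$ the
monotonicity assumption gives $p(z)\ge c'2^{-kd}(v_k+m_k)$ for $0<|z|\le2^k$. Take $R=2^{k-2}$.
As the mean is zero,
$$h(R)\le2\sum_zp(z)\min\Big\{\frac{|z|^2}{R^2},\frac{|z|}R\Big\}\le32(v_k+m_k),$$
and (\ref{H}) follows. $\square$

\begin{example}
The minimum in (\ref{H}) cannot be replaced by a maximum. Let $\alpha<1$, and let $p(z)$ be
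proportional to $|z|^{-d-\alpha}\min\{1,e^{z_1}\}$. Then $h(R)\le CR^{-\alpha}$, so the condition
with a maximum holds. But $p(z)=e^{z_1}p(-z)$, so the inhomogeneous product measure with
marginals $e^{x_1}/(1+e^{x_1})$ is reversible.
\end{example}

\section{Currents and entropy.}\label{entropy}

In this section we work on the torus $\T=(\Z/(2N+1)\Z)^d$. The generator $\Omega$ is given by the
same formula, with $x\in\T$ and $z\in\Z^d$, and the measures $\nu_\rho$ are again stationary. We
fix $z_0$ with $p(z_0)>0$, assume $N>10R+|z_0|$, and write
$$h=h(R),\qquad n=|B_R|,\qquad \|\eta\|=\sum_x|\eta_x| .$$
For a probability measure $m$ on $\{0,1\}^{\T}$ let
$$D_z(m)=\sum_x\sum_\eta\Big(\sqrt{m(\eta^{x,x+z})}-\sqrt{m(\eta)}\Big)^2,\qquad
D(m)=\sum_zp(z)D_z(m).$$
Constants $C$ may depend on $d$, $p$, the density $a$ and the constant $K$ below. They do not
depend on $R$, $N$ or the parameters $\tau,\theta$ of Section \ref{perturb}.

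\subsection{The current estimate.}

A \emph{test function} is a function $\varphi(x)=\Phi(x/R)$ on $\T$ of the following kind. The
function $\Phi\in C^2(\mathbb R^d)$ has period $L=(2N+1)/R$ in each variable, its first and second
partial derivatives are bounded by $K$, and
$$|\Phi(u+v)-\Phi(u)|\le K\log(1+|v|^2)\qquad\text{for }|v|\ge1 .$$
We put $\nabla\varphi(x)=R^{-1}\nabla\Phi(x/R)$. We call $\varphi$ \emph{local} if $\varphi$ and
$\nabla\varphi$ vanish outside a cube of radius $2R$.

The next lemma bounds the current by the Dirichlet form. For mean zero kernels of finite range,
bounds of this kind go back to Varadhan's sector condition \cite{V}.

\begin{lem}\label{current}
Let $\varphi$ be a test function and $F(\eta)=\sum_x\varphi(x)\eta_x$. Then $\Omega F=X+Y$, where
$Y$ vanishes on the empty configuration and
\begin{equation}\label{Y}
|Y(\eta)-Y(\eta')|\le Ch\|\eta-\eta'\| ,
\end{equation}
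while for every probability measure $m$
\begin{equation}\label{X1}
|E_mX|\le C\sqrt{h\,E_m\|\eta\|\,D(m)} .
\end{equation}
If $\varphi$ is local, then also
\begin{equation}\label{X2}
|E_mX|\le C\sqrt{hnD(m)},\qquad E_m|X|\le C\sqrt{hn}\,\big(1+\sqrt{D(m)}\big).
\end{equation}
\end{lem}

\noindent{\it Proof:}
Let $c_{x,z}=p(z)\,z\cdot\nabla\varphi(x)$ for $|z|\le R$, and $c_{x,z}=0$ otherwise. Define
$$X(\eta)=\sum_{x,z}c_{x,z}\,\eta_x(\eta_{x+z_0}-\eta_{x+z}).$$
Then $Y=\Omega F-X$ equals
$$\sum_{x,z}\big[p(z)(\varphi(x+z)-\varphi(x))-c_{x,z}\big]\eta_x(1-\eta_{x+z})
+\sum_x\Big(\sum_zc_{x,z}\Big)\eta_x(1-\eta_{x+z_0}).$$
The square bracket has absolute value at most $Cp(z)\log(1+|z|^2/R^2)$, by Taylor's formula if
$|z|\le R$ and by assumption otherwise. Also $|\sum_zc_{x,z}|\le Ch$. So changing $\eta$ at one
site changes $Y$ by at most $Ch$, which is (\ref{Y}).

To treat $X$, let $\sigma$ be a transposition of two sites and let $g\circ\sigma=-g$. Then
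$E_mg=\frac12\sum_\eta g(\eta)(m(\eta)-m(\sigma\eta))$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{odd}
|E_mg|^2\le E_m[g^2]\,\sum_\eta\big(\sqrt{m(\sigma\eta)}-\sqrt{m(\eta)}\big)^2 .
\end{equation}
The terms of $X$ with $z=z_0$ vanish. In the other terms the three sites are distinct, and
\begin{equation}\label{split}
\eta_x(\eta_{x+z_0}-\eta_{x+z})
=\eta_{x+z_0}(\eta_x-\eta_{x+z})+\eta_{x+z}(\eta_{x+z_0}-\eta_x).
\end{equation}
The first summand changes sign when $x$ and $x+z$ are transposed, and the second when $x$ and
$x+z_0$ are. Their squares are at most $\eta_{x+z_0}$ and $\eta_{x+z}$. Apply (\ref{odd}), and then
the Cauchy--Schwarz inequality in $x$ and in $z$. Since $D_{z_0}\le D/p(z_0)$, we get
$$|E_mX|\le\frac CR\sqrt{E_m\|\eta\|}\sum_{|z|\le R}p(z)|z|\Big(\sqrt{D_z(m)}+\sqrt{D_{z_0}(m)}\Big)
\le\frac CR\sqrt{E_m\|\eta\|\,V(R)D(m)} .$$
This is (\ref{X1}). If $\varphi$ is local, at most $Cn$ sites $x$ contribute, and bounding the
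squares by $1$ gives the first part of (\ref{X2}).

For the second part put $k=\sqrt{hn}$ and $G=X/\sqrt{X^2+k^2}$. Then $|G|\le1$ and
$|X|\le GX+k$. Because $\sum_{|z|\le R}p(z)|z|\le\sqrt{V(R)}$, we have
$\sum_{x,z}|c_{x,z}|\le Cn\sqrt h$, and a transposition changes $X$ by at most $C\sqrt h$. Thus
$|G-G\circ\sigma|\le C\sqrt h/k$. For each summand $g$ in (\ref{split}), with its transposition
$\sigma$, write
$$Gg=\tfrac12(G+G\circ\sigma)g+\tfrac12(G-G\circ\sigma)g .$$
The first function on the right changes sign under $\sigma$ and is bounded by $1$, so it is
estimated as before. Hence $E_m[GX]\le C\sqrt{hnD(m)}+Cnh/k$, which completes the proof.
$\square$

\subsection{Two perturbations of a product measure.}\label{perturb}

Fix $0\le a<1$ and $0<\tau\le1$, and put $T=\tau/h$. Let $\Lambda\subset\T$ be a translate of
$B_R$, and let $\Lambda^+$ be the concentric cube of radius $2R$. Let $\zeta(t)$ be the exclusion
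process started from $\nu_a$. We consider two kinds of processes $\xi(t)$, both run with the same
clocks as $\zeta(t)$.
\begin{itemize}
\item[(I)] $\xi(t)$ is an exclusion process whose random initial state satisfies
$\xi(0)\ge\zeta(0)$, with equality outside $\Lambda$. Here we set $\theta=1$ and $\kappa=0$.
\item[(II)] $\xi(0)=\zeta(0)$, and in addition a particle is born at each empty site of $\Lambda$
at rate $\kappa=\theta/T$, where $0<\theta\le1$.
\end{itemize}
In both cases
\begin{equation}\label{mass}
\xi(t)\ge\zeta(t)\quad\text{and}\quad E\|\xi(t)-\zeta(t)\|\le\theta n
\qquad\text{for }0\le t\le T .
\end{equation}
Let $m_t$ be the law of $\xi(t)$ and $\D=\int_0^TD(m_t)\,dt$. We bound $\D$ by entropy
production, as in \cite{GPV}. When $a=0$ the entropy relative to $\nu_a$ is useless, and we use
Nash's method \cite{N} of playing entropy against a moment.

\begin{lem}\label{dissipation}
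If $a>0$, then $\D\le C\theta^2n$. If $a=0$, then $\D\le C\theta n\log(e/\theta)$.
\end{lem}

\noindent{\it Proof:}
For $0<\rho<1$ let $H(m|\nu_\rho)=E_m\log(m/\nu_\rho)$. We claim that for $t>0$
\begin{equation}\label{production}
\frac d{dt}H(m_t|\nu_\rho)\le-\frac12D(m_t)+\frac\kappa\rho\sum_{x\in\Lambda}\big(E\xi_x(t)-\rho\big).
\end{equation}
For $t>0$ the support of $m_t$ is constant and closed under transitions. With $f=m_t/\nu_\rho$,
the derivative is the sum, over transitions $\eta\to\eta'$ weighted by their rates, of
$m_t(\eta)\log(f(\eta')/f(\eta))$. For a jump, $\nu_\rho(\eta')=\nu_\rho(\eta)$, and the inequality
$\log s\le s-1-(\sqrt s-1)^2$ bounds this term by
$$m_t(\eta')-m_t(\eta)-\big(\sqrt{m_t(\eta')}-\sqrt{m_t(\eta)}\big)^2 .$$
The differences $m_t(\eta')-m_t(\eta)$ sum to zero, since the uniform measure is stationary for
$\Omega$. The squares sum to $D(m_t)/2$. By $\log s\le s-1$, births at $x$ contribute at most
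$\kappa[\frac{1-\rho}\rho E\xi_x(t)-(1-E\xi_x(t))]$. This proves (\ref{production}).

Let $a>0$, and take $\rho=a$. In case (I) the marginal of $m_0$ outside $\Lambda$ is $\nu_a$, so
$m_0/\nu_a\le\min\{a,1-a\}^{-n}$ and $\D\le2H(m_0|\nu_a)\le Cn$. In case (II) the initial relative
entropy is zero, and (\ref{mass}) gives $\D\le2\theta^2n/a$.

Let $a=0$, so that $E\|\xi(t)\|\le\theta n$. Taking $\rho=1/2$ in (\ref{production}), we get
\begin{equation}\label{shannon}
\tfrac12\D\le S(m_T)+\theta n,\qquad\text{where }S(m)=-\sum_\eta m(\eta)\log m(\eta).
\end{equation}
We may assume $\Lambda=B_R$. Put
$$\Phi(u)=\log\big(1+r(u)^2\big),\qquad r(u)^2=\sum_{i=1}^d\frac{L^2}{\pi^2}\sin^2\frac{\pi u_i}L .$$
The first partial derivatives of $r^2$ are bounded by $2r$, the second ones by $2$, and
$r(u+v)\le r(u)+\sqrt d\,|v|$. So $\varphi(x)=\Phi(x/R)$ is a test function, with $K$ depending
only on $d$. We have $\varphi\le C$ on $\Lambda$. Moreover $r(u)\ge2|u|/\pi$ for $|u|\le L/2$, and
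hence $\sum_xe^{-d\varphi(x)}\le Cn$.

Put $U(x)=\log(1/\theta)+d\varphi(x)$. The entropy of $m_T$ relative to the product measure
proportional to $\exp(-\sum_xU(x)\eta_x)$ is nonnegative. Therefore
$$S(m_T)\le\sum_xU(x)E\xi_x(T)+\sum_xe^{-U(x)}
\le\theta n\log\frac1\theta+d\,EF(\xi(T))+C\theta n .$$
The initial state and the births contribute at most $C\theta n$ to $EF(\xi(T))$. By (\ref{Y}) and
(\ref{X1}), the jumps contribute at most $ChT\theta n+C\sqrt{hT\theta n\D}$. Since $hT\le1$,
(\ref{shannon}) becomes
$$\D\le C\theta n\log(e/\theta)+C\sqrt{\theta n\D}.$$
As $\D$ is finite, the lemma follows. $\square$

\subsection{The added particles stay nearby.}

\begin{lem}\label{stay}
In case (I),
$$E\sup_{t\le T}\sum_{x\notin\Lambda^+}\big(\xi_x(t)-\zeta_x(t)\big)\le Cn\big(\sqrt\tau+(nh)^{-1/2}\big).$$
\end{lem}

\noindent{\it Proof:}
From a fixed smooth bump we obtain a local test function $0\le\varphi\le1$ which equals $1$ on
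$\Lambda$ and $0$ outside $\Lambda^+$. Let $W(t)=F(\xi(t))-F(\zeta(t))$. Both processes conserve
particles, so $W(0)=\|\xi(t)-\zeta(t)\|$ for all $t$. Hence the sum in the lemma is at most
$W(0)-W(t)$.

The increment of each of $F(\xi(t))$ and $F(\zeta(t))$ is the time integral of $X+Y$ plus a
martingale. The second moment of either martingale at time $T$ is at most
$$T\sum_zp(z)\sum_x(\varphi(x+z)-\varphi(x))^2\le CTnh=Cn\tau ,$$
so by Doob's inequality its expected supremum in absolute value is at most $C\sqrt{n\tau}$. By
(\ref{Y}), the two integrals of $Y$ differ by at most $Cn\tau$. By (\ref{X2}) and Lemma
\ref{dissipation},
$$\int_0^TE|X(\xi(t))|\,dt\le C\sqrt{hn}\,\big(T+\sqrt{T\D}\big)\le C\sqrt{n/h}+Cn\sqrt\tau .$$
The same bound holds for $\zeta$, as $D(\nu_a)=0$. Adding these estimates proves the lemma.
$\square$

\begin{lem}\label{births}
In case (II), if $R$ exceeds a constant depending only on $d$, then
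$$\frac1n\sum_{x\in\Lambda}E\xi_x(T)\ge a+\theta\Big[\frac{15}{16}(1-a)-\theta-C\sqrt{\tau\log(e/\theta)}\Big].$$
\end{lem}

\noindent{\it Proof:}
Using another fixed bump, take a local test function $0\le\varphi\le1$ that vanishes outside
$\Lambda$ and has $\sum_x\varphi(x)\ge15n/16$. Let $W(t)=F(\xi(t))-F(\zeta(t))$ again. By
(\ref{mass}), $\sum_{x\in\Lambda}(E\xi_x(T)-a)\ge EW(T)$. Now $W(0)=0$, and $EX(\zeta(t))=0$ by
(\ref{X2}). Thus
$$EW(T)=\int_0^T\Big(\kappa\sum_x\varphi(x)\big(1-E\xi_x(t)\big)
+E\big[Y(\xi(t))-Y(\zeta(t))\big]+EX(\xi(t))\Big)dt .$$
By (\ref{mass}), the first term contributes at least $\theta n[\frac{15}{16}(1-a)-\theta]$, and the
second at least $-C\tau\theta n$. For the third we use Lemma \ref{dissipation}. If $a>0$, then
(\ref{X2}) bounds its contribution in absolute value by
$C\sqrt{\tau n\D}\le C\theta n\sqrt\tau$. If $a=0$, then (\ref{X1}) bounds it by
$C\sqrt{\tau\theta n\D}\le C\theta n\sqrt{\tau\log(e/\theta)}$. $\square$

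\section{Proof of Theorem \ref{gain}.}\label{coupling}

Let $\mu$, $a$ and $\delta$ be as in the theorem, and let $R\in\mathcal R$ satisfy
(\ref{surplus}). For a small constant $\tau$, to be chosen independently of $R$, put
$$T=\frac\tau h,\qquad\kappa=\frac{c_0\delta h}4,\qquad\theta=\kappa T=\frac{c_0\delta\tau}4,
\qquad\gamma=(1-a)(1-e^{-\theta}).$$
We identify $\T$ with $B_N$, where $N>10R+|z_0|+|w_R|$. Let $\Gamma=w_R+B_R$ and
$\Gamma^+=w_R+B_{2R}$.

\subsection{The coupling.}

Take an ordered pair of configurations with laws $\nu_a$ and $\mu$, and let
$\zeta(0)\le\eta(0)$ be their restrictions to $\T$. Let $\eta'(0)$ agree with $\eta(0)$ on
$\Gamma$ and with $\zeta(0)$ elsewhere. Run these three configurations by the basic coupling on
$\T$, so that
$$\zeta(t)\le\eta'(t)\le\eta(t).$$
On $\Z^d$, the state of $B_R$ at time $T$ is almost surely determined by the clocks and initial
values at finitely many sites. Since $\mu$ is stationary, we can therefore choose $N=N(R)$ so large
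that the law of $\eta(T)$ on $B_R$ is within total variation distance $1/R$ of the marginal of
$\mu$.

Independently of all this, choose $v$ uniformly in $B_R$ and put $\Lambda=v+B_R\subset B_{2R}$. We
now construct a fourth process $\xi(t)$. It starts from $\zeta(0)$, follows the same clocks, and
also has births in $\Lambda$. Let
$$\Delta(t)=\{y\in\Gamma^+:\eta_y(t)=1,\ \xi_y(t)=0\}.$$
Put $J(t)=1$ if $|\Delta(s)|\ge\delta n/4$ for all $s\le t$, and $J(t)=0$ otherwise. Births at a
site $x\in\Lambda$ with $\xi_x=0$ occur according to the current state, as follows.
\begin{itemize}
\item If $J=0$ or $\eta_x=1$, a birth occurs at rate $\kappa$, using a separate clock.
\item If $J=1$ and $\eta_x=0$, put $q_x=\sum_{y\in\Delta}p(x-y)$. When the clock $(y,x-y)$ rings
for some $y\in\Delta$, a particle of $\eta$ jumps from $y$ to $x$. At that moment a particle of
$\xi$ is born at $x$ with probability $\kappa/q_x$.
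\end{itemize}
In the second rule $0\ne y-x\in w_R+B_{4R}$, so (\ref{H}) gives
$$q_x\ge c_0hR^{-d}\cdot\frac{\delta n}4\ge\kappa .$$
Thus the rule is well defined.

A ring of $(y,x-y)$ with $y\in\Delta$ moves no particle of $\xi$, because $\xi_y=0$. Under either
rule, then, $\xi$ makes its exclusion jumps at the usual rates and has births at each empty site of
$\Lambda$ at rate exactly $\kappa$. Given $v$, it is therefore a Markov process with the law
described in (II). We also have $\xi(t)\ge\zeta(t)$, and $\|\xi(t)-\zeta(t)\|$ is the number of
births up to time $t$. Finally, while $J=1$ a particle is born only at a site which $\eta$ occupies
right after the transition. Hence $\xi(t)\le\eta(t)$ up to and including the first time at which
$J=0$.

\subsection{The order persists with positive probability.}

Consider the three events
\begin{gather*}
\sum_{x\in\Gamma}\big(\eta_x(0)-\zeta_x(0)\big)\ge\delta n,\qquad
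\sup_{t\le T}\sum_{x\notin\Gamma^+}\big(\eta'_x(t)-\zeta_x(t)\big)\le\frac{\delta n}2,\\
\|\xi(T)-\zeta(T)\|\le\frac{\delta n}4 .
\end{gather*}
Suppose they all occur. At every time $t\le T$ at which $\xi(t)\le\eta(t)$,
$$|\Delta(t)|=\sum_{y\in\Gamma^+}\big(\eta_y(t)-\xi_y(t)\big)
\ge\sum_{y\in\Gamma^+}\big(\eta'_y(t)-\zeta_y(t)\big)-\|\xi(t)-\zeta(t)\|\ge\frac{\delta n}4 .$$
So there is no first time in $[0,T]$ at which $J=0$. That is, $J(T)=1$.

By (\ref{surplus}) and the law of large numbers for $\zeta(0)$, the first event has probability at
least $1/2-o(1)$ as $R\to\infty$. The process $\eta'$ is of type (I) for the cube $\Gamma$. By
Lemma \ref{stay} and (\ref{large}), the second event fails with probability at most
$C\sqrt\tau/\delta+o(1)$. The expected number of births is at most $\theta n$, so the third event
fails with probability at most $4\theta/\delta=c_0\tau$.

We now fix $\tau\le1$ so small that $\theta\le1$, that $C\sqrt\tau/\delta+c_0\tau\le1/10$, and
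that the square bracket in Lemma \ref{births} is at least $\frac78(1-a)$. The last requirement can
be met because $\theta$ is a fixed multiple of $\tau$. Then for all large $R$ under consideration
\begin{equation}\label{success}
P(J(T)=1)\ge\frac13,\qquad\text{and }\xi(T)\le\eta(T)\text{ whenever }J(T)=1 .
\end{equation}

\subsection{Passing to the limit.}

Let $m$ be the law at time $T$ of the process (II) with births in $B_R$. The law $\lambda_R$ of
$\xi(T)$ is the average of the translates of $m$ by the vectors of $B_R$. So $\lambda_R$ is within
total variation distance $1/R$ of its shift by any coordinate unit vector. By Lemma \ref{births},
its density at the origin is
$$\frac1n\sum_{x\in B_R}m\{\xi:\xi_x=1\}\ge a+\frac78(1-a)\theta\ge a+\frac78\gamma .$$

Allowing births at rate $\kappa$ on all of $\T$ can only increase the process. When started from
$\nu_a$, this larger process has law $\nu_{\rho(t)}$ with $\rho(t)=1-(1-a)e^{-\kappa t}$. Indeed,
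these measures solve the forward equation for the births alone, and each of them is stationary for
$\Omega$. Since $\rho(T)=a+\gamma$, we get $\lambda_R\le\nu_{a+\gamma}$.

Extend $\eta(T)$ and $\xi(T)$ periodically to $\Z^d$, and let $(\eta,\xi,J)$ be a limit in
distribution of $(\eta(T),\xi(T),J(T))$ along a subsequence of values of $R$. The number $\gamma$
does not depend on $R$. Property (a) follows from the choice of $N(R)$, property (b) from
(\ref{success}), and property (c) from the three facts about $\lambda_R$ just proved. This proves
Theorem \ref{gain}, and with it Theorem \ref{main}. $\square$

\end{document}
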